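# Tricritical point and entanglement at the saturation field of the spin-1 Heisenberg chain with single-ion anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The negativity and magnetization of the infinite spin-1 chain with bilinear-biquadratic exchange and single-ion anisotropy are studied near the field where entanglement disappears. We prove that the triple point of the dimer is a quantum tricritical point of the chain, and that it lies on an exactly located tricritical line. On one side of this line the negativity vanishes linearly in the field. On the line the critical laws change. Just beyond it, the negativity and the magnetization both jump, and the transition preempts the condensation of magnon pairs.

## 1. Introduction

Abgaryan, Ananikian, Ananikyan and Kocharian [1] used the negativity [2] to map the ground states of spin-1 dimers and trimers. In the antiferromagnetic dimer they found a triple point at $|B|=8/3$, $D=-4/3$. They raised the possibility of tricritical behaviour and suggested that the critical points of small clusters persist in large systems. Later work treated nickel dimers and tetramers [3]. The closest extension is by Papoyan et al. [4], who diagonalized rings of up to eight spins. They found the same triple point for even rings, and a size-dependent entanglement boundary for $D<-4/3$.

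The value $D=-4/3$ is also the threshold for two-magnon binding. Assuming that bound pairs repel, Sizanov and Syromyatnikov [5] obtained a continuous transition to a nematic phase below it; see also [6]. For the isotropic bilinear-biquadratic chain the threshold is $K=-J/3$. There Manmana et al. [7] found no magnetization jump on the pair-unbinding line for up to 480 sites.

On the other hand, jumps caused by magnon attraction have been seen numerically in other chains [8]. Effective theories predict a liquid when weak two-body attraction competes with three-body repulsion [9], and a mean-field limit of this competition is treated in [10]. The square-root magnetization law goes back to [11], and its continuum analogue is proved in [12]. A logarithmic equation of state for three-body repulsion was obtained perturbatively in [13].

Here we determine the order of the transition in the infinite chain on both sides of the threshold, together with the behaviour of the negativity. The main new step is a proof that any two magnon droplets bind, uniformly in their size. The model is given in Sect. 2 and the basic relations in Sect. 3. The theorem is stated in Sect. 4.1. Magnetic properties are derived in Sects. 4.2–4.5 and the negativity in Sect. 4.6. Section 5 concludes.

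## 2. Spin-1 Heisenberg model

On a ring with even $N$, consider
$$H=\sum_{i=1}^N\left[J\,\vec S_i\cdot\vec S_{i+1}+K(\vec S_i\cdot\vec S_{i+1})^2+D(S_i^z)^2+BS_i^z\right],$$
with $J=1$, $-3<K\le0$ and $B>0$. Let $n_i=S^z_i+1\in\{0,1,2\}$ count magnons. Rotate every second spin by $\pi$ about $z$, which leaves the negativity unchanged. Relative to the polarized state,
$$H-E_{\rm pol}=\sum_i g_{i,i+1}-\mu\sum_i n_i,\qquad \mu=4+D-B .$$

The bond operator $g$ conserves the number of magnons on the bond. Its blocks are
$$g^{(0)}=0,\quad g^{(1)}=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\quad g^{(3)}=\begin{pmatrix}5+D&-1\\-1&5+D\end{pmatrix},\quad g^{(4)}=8+2D,$$
and, in the basis $|20\rangle,|11\rangle,|02\rangle$,
$$g^{(2)}=\begin{pmatrix}2+K+D&K-1&K\\K-1&3+K&K-1\\K&K-1&2+K+D\end{pmatrix}.$$

The lowest eigenvalue of $g^{(2)}$ is simple and equals
$$\lambda=\tfrac12\left[5+3K+D-\sqrt{(D+K-1)^2+8(1-K)^2}\right].$$
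Its eigenvector is $(w,1,w)$ with $w=(3+K-\lambda)/(2-2K)>0$. The eigenvalue increases with $D$ and vanishes at
$$D_t=-\frac{4(1+3K)}{3+K}.$$
We put $\varepsilon=\max(-\lambda,0)$ and $\Lambda=\ln(1/\varepsilon)$, with $\varepsilon^2\Lambda=0$ at $\varepsilon=0$. Just below $D_t$, $\varepsilon$ is comparable to $D_t-D$.

## 3. Definitions and basic relations

Take any limit $N\to\infty$ of the zero-temperature Gibbs states, and let $\rho$ be its nearest-neighbour density matrix. It is real and commutes with $n_1+n_2$ and with the exchange of the two sites. The negativity $Ne$ is the sum of the moduli of the negative eigenvalues of $\rho^{T_1}$. It is Lipschitz in $\rho$, and $\rho^{T_1}+Ne\ge0$.

Let $-p(\mu)$ be the limiting ground-state energy per site of $H-E_{\rm pol}$. The function $p$ is convex and nonnegative. The magnon density $\nu=1+\langle S^z\rangle$ lies between its one-sided derivatives, and
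$$\langle g\rangle=\mu\nu-p. \tag{1}$$

Positive constants $c,C$ may change from line to line. Near $D_t$ they are uniform for $K$ in compact subsets of $(-3,0]$. The sign $\asymp$ means equality up to such constants.

**Gap variables.** Describe $n$ magnons on $\mathbb Z$ by positions $x_1\le\dots\le x_n$ and gaps $u_i=x_{i+1}-x_i$. Two consecutive zero gaps are forbidden. Let $X=\sum u_i$, and let $d(u)$ be the number of zero gaps.

Write a translation-invariant wave function as $w^{d(u)}f(u)$. Then $\sum g$ becomes
$$(L_nf)(u)=\sum_{u'}r(u,u')\,[f(u)-f(u')]+V(u)f(u),$$
which is symmetric for the weight $m(u)=w^{2d(u)}$. The rates are as follows, together with their mirror images.

| Move on a bond | $10\to01$ | $11\to20$ | $20\to11$ | $20\to02$ | $21\to12$ |
|---|---|---|---|---|---|
| Rate $r$ | $1$ | $(1-K)w$ | $(1-K)/w$ | $-K$ | $1$ |

A bond with $0,1,2,3,4$ magnons contributes $0,\,0,\,\lambda,\,4+D,\,8+2D$ to $V$.

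We write $\langle\Phi\rangle=\sum m\Phi f^2$ and
$$Q(f)=(f,L_nf)=\sum_{\{u,u'\}}mr\,[f(u)-f(u')]^2+\langle V\rangle .$$
Let $Q_+$ be $Q$ with the terms $\lambda$ omitted from $V$. Define
$$E_n=\inf\operatorname{spec}L_n,\qquad \mu_c=\inf_n E_n/n,\qquad B_c=4+D-\mu_c .$$
Since $E_1=0$, we have $\mu_c=0$ when $\lambda\ge0$.

Two standard facts will be used repeatedly.

*Marginals.* Replacing $f$ by the square root of a marginal of $f^2$ cannot increase the energy of the retained magnons, by the triangle inequality. Hence an inequality $L_n+\Phi(u)\ge0$ holds also for all $n$-magnon states on $\mathbb Z$. Moreover, if $f$ is supported on $u_k\ge4$, then $Q(f)$ splits into a left and a right part, and the left part is at least $E_k\|f\|^2$.

*Localization* [14]. For real $G$ and $f$,
$$Q(Gf)=(G^2f,L_nf)+\sum_{\{u,u'\}}mr\,f(u)f(u')\,[G(u)-G(u')]^2. \tag{2}$$

**Lemma 1.**
(i) For all $n$, $L_n+p(\mu)X\ge\mu n-C(1+p(\mu))$.
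(ii) If $P\ge0$ and $L_n+PX\ge\mu n-C'$ for all $n$, with some constant $C'$, then $p(\mu)\le P$.

*Proof.* (i) Remove the off-diagonal terms that move $x_1$ or $x_n$; their norm is at most $C$. The remainder commutes with $X$. On $X=k$ it gives the energy of a spin state with $x_1=0$ and $x_n=k$. Repeating that state with period $k+2$ shows that its energy minus $\mu n$ is at least $-(k+2)p$.

(ii) Emptying one site of the ring changes the ground energy by $O(1)$. The resulting state lives on an interval of $\mathbb Z$ and has $X\le N$. ∎

In particular, $p=0$ for $\mu\le\mu_c$. For $B>B_c$ the chain is therefore polarized and $Ne=0$.

## 4. Results

### 4.1. The saturation transition

**Theorem.** Let $-3<K\le0$ and $\delta=B_c-B>0$.

**(a)** If $D>D_t$, then $B_c=4+D$, and as $\delta\to0$,
$$\nu\sim\frac{\sqrt\delta}{\pi},\qquad Ne=\nu^2+O(\nu^3)\sim\frac{\delta}{\pi^2}.$$

**(b)** If $D=D_t$, then $B_c=4+D$, and as $\delta\to0$,
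$$\nu\asymp\sqrt{\delta\ln(1/\delta)},\qquad Ne\ge c\nu^3,\qquad Ne/\nu^2\to0 .$$

**(c)** There is $\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ the transition is of first order. One has $B_c-(4+D)\asymp\varepsilon^2\Lambda$, and for all $0<\delta\le c\varepsilon^2\Lambda$,
$$c\varepsilon\le\nu\le C\varepsilon\Lambda,\qquad c\varepsilon^3\Lambda\le Ne\le C\varepsilon\Lambda .$$
Moreover,
$$E_n-n\mu_c\ge c\varepsilon^2\quad\text{for every } n\ge1. \tag{3}$$

Thus a continuous line meets a first-order line at $D_t$, where the jumps shrink to zero. For $K=0$ this happens at $D=-4/3$, $B=8/3$, the triple point of [1]. For $D=0$ it happens at $K=-1/3$, $B=4$.

By (3), $B_c$ strictly exceeds the instability field $4+D-E_n/n$ of every finite bound state. The pair-condensation picture of [5] therefore fails just below $D=-4/3$.

### 4.2. Energy bounds

Extend $f$ by zero to the forbidden configurations. Let $t_i(f)$ be the sum of $m(u)[f(u)-f(u')]^2$ over all order-preserving steps of magnon $i$ to the right. A step into a forbidden configuration starts from a bond with at least three magnons, so it is controlled by $V$. Hence $Q_+\ge c\sum t_i$.

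Let $I_i$ be the indicator of $u_i\le1$. The number of two-magnon bonds is at most $2\sum I_i$. For $\lambda\le0$ this gives $Q\ge Q_+-2\varepsilon\sum\langle I_i\rangle$. Put
$$s_i=3+u_{i-1}+u_i+u_{i+1},\qquad \kappa(s)=\frac1{s^2\ln s}.$$

**Lemma 2.** For any small number $\varepsilon\ge0$, with $\Lambda=\ln(1/\varepsilon)$,
$$Q_+(f)-2\varepsilon\sum_i\langle I_i\rangle\ge c\sum_it_i+c\sum_{i=2}^{n-2}\langle\kappa(s_i)\rangle-Cn\varepsilon^2\Lambda\|f\|^2 .$$
If $f$ is supported on $u_k\ge4$, the same holds for the right part, with $i>k$ and with $n-k$ in the last term.

*Proof.* Freeze all magnons except $i$ and $i+1$. These two move in a lattice triangle of side $s_i-3$, and $f$ vanishes at the corner $u_{i-1}=u_i=0$. Reflect the triangle into a square grid. Effective resistances in that grid are at most $C\ln s_i$, so
$$t_i+t_{i+1}\ge c\langle\kappa(s_i)\rangle .$$

From a point with $u_i\le1$, one of the two magnons can move outward by at least $(s_i-4)/2$ steps. Along that line use
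$$h_0^2+h_1^2\le\frac Cj\sum_{l\le j}h_l^2+Cj\sum_{l<j}(h_{l+1}-h_l)^2,$$
with $j$ of order $\min(\eta/\varepsilon,s_i)$. For every fixed $\eta>0$ this gives
$$\varepsilon\langle I_i\rangle\le C\eta\,(t_i+t_{i+1})+C_\eta\langle\varepsilon^2+\varepsilon/s_i\rangle .$$
Bounded $s_i$ is trivial. For the end gaps the line is infinite and the term $\varepsilon/s_i$ is absent.

Finally, $\varepsilon/s\le\eta'\kappa(s)+C_{\eta'}\varepsilon^2\Lambda$ for any $\eta'>0$, as one sees by separating $s<1/\varepsilon$ from $s\ge1/\varepsilon$. Choose $\eta$ and then $\eta'$ small, and sum over $i$. ∎

We also need a logarithmic cutoff, as for the two-dimensional Bose gas [15]. Let $\chi(s)$ equal $0$ for $s\le4$, $\ln(s/4)/\ln(R/4)$ for $4\le s\le R$, and $1$ for $s\ge R$. A dot denotes the largest change of a function under a unit step. Then
$$\sum_{a,b\ge0}\dot\chi(a+b)^2\le C/\ln R. \tag{4}$$

**Lemma 3.** For $\lambda=-\varepsilon\le0$ and small $\tau>0$, there are normalized $f$ with $\langle X\rangle\le Cn/\tau$ and
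$$Q(f)\le n\left[\frac{C\tau^2}{\ln(1/\tau)}-c\varepsilon\tau\right]+C .$$

*Proof.* Take $f\propto e^{-\tau X/2}\prod_i\chi(u_i+u_{i+1})$ with $R=1/\tau$. It vanishes if any bond holds three magnons.

Choose a window of at most five consecutive gaps and delete every factor $\chi$ containing one of them. These gaps become independent, with weights $m(u)e^{-\tau u}$. The squared norm grows by at most a constant factor, because the deleted factors equal one when all gaps in the window exceed $R$.

Consequently $\langle u_i\rangle\le C/\tau$. Requiring $u_i=0$ and $u_{i\pm1}\ge R$ shows that $u_i=0$ has probability at least $c\tau$, which gives the attractive term.

A move not involving $x_1$ or $x_n$ preserves $X$ and changes at most four factors $\chi$, all within one window. By (4) it costs at most $C\tau^2/\ln R$. The end moves cost $O(1)$. ∎

Lemma 2, and Lemma 3 with $\tau$ a small multiple of $\varepsilon\Lambda$, give
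$$-\mu_c\asymp\varepsilon^2\Lambda. \tag{5}$$

Next, $X\ge\frac13\sum(s_i-3)$, and for small $P>0$,
$$\inf_{s\ge3}\left[c\kappa(s)+P(s-3)/3\right]\ge c'P^{2/3}\ln^{-1/3}(1/P).$$
Lemmas 2 and 1(ii) therefore show that, for $\lambda\le0$,
$$p(\mu)\le P\quad\text{if}\quad\mu\le cP^{2/3}\ln^{-1/3}(1/P)-C\varepsilon^2\Lambda. \tag{6}$$

### 4.3. Magnetization at the continuous transition

Here $\mu=\delta$.

**Case $D=D_t$.** Lemmas 1(i) and 3 give $\mu\le C\tau^2/\ln(1/\tau)+Cp/\tau$. Take $\tau$ to be a small multiple of $\sqrt{\mu\ln(1/\mu)}$ and combine with (6). This yields $p\asymp\mu^{3/2}\ln^{1/2}(1/\mu)$. Convexity gives $p(\mu)/\mu\le\nu\le p(2\mu)/\mu$, which proves the density law in (b).

**Case $D>D_t$.** Restricting all gaps to be at least two gives free fermions with an excluded volume. Their energy density at density $\tau$ is $\pi^2\tau^3/3+O(\tau^4)$. Hence $p\ge(1-o(1))\,2\mu^{3/2}/(3\pi)$.

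For the opposite bound, fix $k$ and discard the moves of every $(k+1)$-th magnon. Since $\lambda>0$, we have $V\ge c\sum I_i$. This leaves blocks of $k$ mobile magnons at positions $0\le x_1\le\dots\le x_k\le S$. Put
$$y_l=x_l+Al,\qquad S'=S+A(k+1),\qquad \Phi=\left|\det\left[\sin(\pi jy_l/S')\right]_{j,l=1}^k\right| .$$

The block energy is at least the minimum of $L\Phi/\Phi$, where $L$ is the block operator (Barta's inequality). If all gaps in the block are at least two, this ratio equals
$$e(S)=\sum_{j=1}^k\left[2-2\cos(\pi j/S')\right].$$
The determinant is proportional to
$$\prod_l\sin(\pi y_l/S')\prod_{l<l'}\left|\cos(\pi y_l/S')-\cos(\pi y_{l'}/S')\right|,$$
so one move changes $\ln\Phi$ by at most $C_k/A$. If some gap is at most one, the ratio is thus at least $c/2$ for large fixed $A$.

Each block therefore contributes to $L_n+PX$ at least
$$\inf_S\left[\min(e(S),c/2)+PS\right]\ge(1-o(1))\,k\pi^2\left(\frac{3P}{2\pi^2}\right)^{2/3}\qquad(P\to0).$$
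Apply Lemma 1(ii) and then let $k\to\infty$. We obtain $p\sim2\mu^{3/2}/(3\pi)$, and convexity gives $\nu\sim\sqrt\mu/\pi$.

### 4.4. Binding of magnon droplets

Let $\lambda=-\varepsilon$ with $\varepsilon>0$ small. To prove (3), we first show that a nearly optimal droplet has little kinetic energy at its end.

**Lemma 4.** For normalized $f$,
$$c\,t_n(f)\le Q(f)-n\mu_c+C\varepsilon^{3/2}\Lambda^2 .$$

*Proof.* Let $\ell=\varepsilon^{-3/4}$, $h(u)=\min(1,(u-3)_+/\ell)$ and $\theta=\pi h^2/2$. Define
$$G_k=\sin\theta(u_k)\prod_{j>k}\cos\theta(u_j)\quad(1\le k<n),\qquad G_0=\prod_j\cos\theta(u_j).$$
Then $\sum G_k^2=1$. Put $W=\sum_k(n-k)\|G_kf\|^2$.

On the support of $G_k$, the last $n-k$ magnons are separated from the others, and their gaps are at most $\ell+3$. The left part has energy at least $k\mu_c\|G_kf\|^2$. Apply Lemma 2 to the right part, using $\mu_c<0$ and $\varepsilon^2\Lambda\ll1/(\ell^2\Lambda)$:
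$$\sum_kQ(G_kf)-n\mu_c\ge c\sum_kt_n(G_kf)+\frac{cW}{\ell^2\Lambda}-\frac C{\ell^2}.$$

Changing $\theta(u_j)$ moves the unit vector $(G_k)$ by at most $\dot\theta(u_j)\prod_{l>j}\cos\theta(u_l)$. Also,
$$\dot\theta^2\le C\ell^{-2}(h^2+\ell^{-2})\le C\ell^{-2}\left(\Lambda^2\sin^2\theta+\Lambda^{-2}\right),\qquad \prod_{l>j}\cos^2\theta(u_l)=\sum_{k\le j}G_k^2 .$$
By (2), therefore,
$$\sum_kQ(G_kf)\le Q(f)+C\ell^{-2}\left(\Lambda^2+W/\Lambda^2\right).$$
The term in $W$ is absorbed for small $\varepsilon$. Finally, the same localization gives $t_n(f)\le\sum_kt_n(G_kf)+C/\ell^2$. ∎

**Proof of (3).** For $n=1$ use (5). Let $n\ge2$, and suppose $E_n-n\mu_c<\sigma<\varepsilon^2$. It suffices to show that $\sigma\ge c\varepsilon^2$. By the spectral theorem, choose a real normalized $f$ with $\|(L_n-n\mu_c)f\|\le\sigma$.

Let $f_a$ be the slice of $f$ with last gap equal to $a$, and set
$$z=\|f_1\|^2,\qquad T=\sum_{a\ge0}\|f_{a+1}-f_a\|^2 .$$
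Lemma 4 gives $T\le\varepsilon^{4/3}$, and telescoping gives $z\le2\sqrt T$. For fixed $R$ and $a\le R+1$,
$$\|f_a\|^2=z+O_R\left(T+\sqrt{zT}\right). \tag{7}$$

Place the droplet next to its mirror image. Let $v$ be the gap between them, and let $a,b$ be the two adjacent gaps. We use the trial function $GF$ for $2n$ magnons, where
$$F=f_a\otimes f_b,\qquad G=\chi(a+v)\,\chi(b+v)\,\zeta(v).$$
Here $\zeta=1$ for $v\le1$, and $\zeta$ decreases linearly to zero over a length $\ell$, to be chosen anew.

Let $Y$ be $L_{2n}F$ minus the action of the two separate operators $L_n$. It vanishes for $v\ge2$. On the support of $G$, the table of rates gives, for $v=1$,
$$Y=[(1-K)w-1]\left[(f_a-f_{a+1})f_b+f_a(f_b-f_{b+1})\right]+\lambda f_af_b .$$
For $v=0$ it gives
$$\begin{aligned}Y={}&\left[\left(\tfrac{1-K}{w}-1\right)(f_a-f_{a-1})-(f_a-f_{a+1})\right]f_b+\text{mirror term}\\&-K\left(2f_af_b-f_{a+1}f_{b-1}-f_{a-1}f_{b+1}\right)+2\lambda f_af_b .\end{aligned}$$

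For $v=0,1$ define
$$\alpha=\sum_a\chi(a+v)^2\|f_a\|^2,\qquad \beta_\pm=\sum_a\chi(a+v)^2\,(f_a,f_a-f_{a\pm1}).$$
Use $2(f_a,f_a-f_{a'})=\|f_a\|^2-\|f_{a'}\|^2+\|f_a-f_{a'}\|^2$ and sum by parts. Since $\chi^2$ rises monotonically from 0 to 1, (7) gives
$$\beta_\pm=\pm z/2+O_R\left(T+\sqrt{zT}\right),\qquad \alpha=1-O_R(z+T).$$

Write $\mathcal R=O_R(T+\sqrt{zT}+z^2)$. Apart from the terms in $\lambda$, the contributions to $(G^2F,Y)$ are as follows.

- The sector $v=1$ gives $[(1-K)w-1]z+\mathcal R$.
- The first line for $v=0$, which has weight $w^2$, gives $-(1-K)wz+\mathcal R$.
- The pair hopping gives $-2Kw^2[\alpha(\beta_++\beta_-)-\beta_+\beta_-]=\mathcal R$.

Their sum is $-z+\mathcal R$. Including $\lambda$,
$$(G^2F,Y)=-z-(1+2w^2)(1-o(1))\,\varepsilon+\mathcal R. \tag{8}$$
The gain $-z$ will pay for the three-body repulsion at the junction.

Only a bounded number of moves change $a$, $v$ or $b$. By (4) and (7), the last term of (2) is at most $Cz/\ln R+C/\ell+\mathcal R$. The separate operators $L_n-n\mu_c$ contribute at most $C\ell\sigma$. Since $L_{2n}\ge2n\mu_c$, we obtain
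$$0\le C\ell\sigma+\frac C\ell-z\left(1-\frac C{\ln R}\right)-(1-o(1))\,\varepsilon+\mathcal R .$$

Fix $R$ with $C/\ln R\le1/2$. For small $\varepsilon$ we have $|\mathcal R|\le z/2+C_RT$ and $T=o(\varepsilon)$. Hence
$$0\le C\ell\sigma+C/\ell-\varepsilon/2 .$$
Taking $\ell=\lceil4C/\varepsilon\rceil$ gives $\sigma\ge c\varepsilon^2$. ∎

### 4.5. Magnetization jump

Fix $\mu>\mu_c$ and a large $\ell$. Choose $n$ and a normalized $f$ with $Q(f)\le n(\mu_c+\ell^{-2})$. Now put $\theta(u)=\min(\pi/2,(u-3)_+/\ell)$. For each set $A$ of gaps define
$$G_A=\prod_{i\in A}\sin\theta(u_i)\prod_{i\notin A}\cos\theta(u_i).$$
Then $\sum_AG_A^2=1$, and (2) gives
$$\sum_AQ(G_Af)\le n\left(\mu_c+C\ell^{-2}\right). \tag{9}$$

Each $G_Af$ consists of $|A|+1$ separated clusters. The mean number of clusters is $M=1+\sum_i\langle\sin^2\theta(u_i)\rangle$. Applying (3) to the marginal of each cluster and comparing with (9) gives
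$$M\le Cn/(\varepsilon\ell)^2 .$$
The mean total length of the clusters is therefore
$$\sum_i\langle u_i\cos^2\theta(u_i)\rangle\le3n+C\ell\sum_i\langle\sin\theta(u_i)\rangle\le3n+C\ell\sqrt{nM}\le Cn/\varepsilon .$$

Apply Lemma 1(i) to the same marginals and use (9) again:
$$\mu_c+C\ell^{-2}+\frac{Cp(\mu)}{\varepsilon}\ge\mu-\frac{C(1+p(\mu))}{(\varepsilon\ell)^2}.$$
Letting $\ell\to\infty$ gives $p(\mu)\ge c\varepsilon(\mu-\mu_c)$. Since $p(\mu_c)=0$, convexity yields $\nu\ge c\varepsilon$ for every $\mu>\mu_c$.

For the upper bound, take $P$ in (6) to be a large multiple of $\varepsilon^3\Lambda^2$. This gives $p(\varepsilon^2\Lambda)\le C\varepsilon^3\Lambda^2$. By convexity, $\nu\le C\varepsilon\Lambda$ for $\mu\le0$.

### 4.6. Negativity

Let $\Pi$ project on the two-magnon block of a bond, and define
$$q=\langle\Pi\rangle,\qquad e_+=\langle g-\lambda\Pi\rangle,\qquad p_{kl}=\langle kl|\rho|kl\rangle .$$
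The operator $g-\lambda\Pi$ is nonnegative. Its kernel is spanned by $|00\rangle$, by $|s\rangle=(|01\rangle+|10\rangle)/\sqrt2$, and by the two-magnon vector $(w,1,w)$. Also $\rho=|00\rangle\langle00|+O(\nu)$, so $Ne\le C\nu$.

Put $\gamma=\langle02|\rho|11\rangle$. The weight of $\rho$ outside the kernel is at most $Ce_+$. Hence $\gamma\ge cq-Ce_+$ and $p_{12}\le Ce_+$. The minor of $\rho^{T_1}+Ne$ on $|01\rangle,|12\rangle$ gives $\gamma^2\le(p_{01}+Ne)(p_{12}+Ne)$. Together these imply
$$q\le C\sqrt{\nu(e_++Ne)}+Ce_+ . \tag{10}$$

**Case (a).** By (1), $\langle g\rangle=O(\nu^3)$. Here $g$ is positive definite on the complement of $|00\rangle$ and $|s\rangle$. Using the symmetries of $\rho$,
$$\rho=(1-2\nu)|00\rangle\langle00|+2\nu|s\rangle\langle s|+O(\nu^3).$$
The partial transpose of the main term has a single negative eigenvalue. It comes from the block $\begin{pmatrix}1-2\nu&\nu\\\nu&0\end{pmatrix}$, and so $Ne=\nu^2+O(\nu^3)$.

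**Case (b).** Now (1) gives $e_+\le C\nu^3/\ln(1/\nu)$. Our inequalities in gap variables apply to the state restricted to a long interval, with boundary error $O(1)$. Lemma 2 with the auxiliary value $\varepsilon=\nu/\ln(1/\nu)$ then gives $q\le C\nu^2$.

We next show that
$$p_{11}\ge(1-o(1))\,\nu^2. \tag{11}$$

Fix $k\ge3$ and $\eta>0$. Consider $k$ consecutive gaps with sum $S$, and freeze all magnons except the $k-1$ inner ones. Let $t$ be the sum of their $t_i$ on the resulting simplex. Symmetrize this simplex to a cube. The Poincaré and trace inequalities there provide a constant $\bar f$ with
$$\sum(f-\bar f)^2\le C_kS^2t,\qquad \sum_{\min u_i\le1}(f-\bar f)^2\le C_kS\,t .$$

For large $S$, the face $u_i=1$ contains a fraction $(1+o(1))(k-1)/S$ of the points. The weight $m$ is constant off the faces $u_i=0$, which contain a fraction $O(1/S)$. Summing over the $k$ gaps,
$$\sum_i\langle1_{u_i=1}\rangle+C_{k,\eta}(S+k)\,t\ge(1-\eta)\frac{k(k-1)}{S+k}\|f\|^2 .$$
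For bounded $S$ this also holds, because $f$ vanishes at a corner and so $t\ge c\|f\|^2$.

Given any $S_0$, we may replace $S+k$ on the left by $S_0$ and $(S+k)^{-1}$ on the right by $(S+k)^{-1}-S_0^{-1}$. Sum over disjoint blocks, of which there are $\nu/k$ per site, and apply Cauchy–Schwarz to the terms $(S+k)^{-1}$. With $S_0=k^2/\nu$ we obtain
$$p_{11}+C_{k,\eta}\,\frac{e_+}{\nu}\ge(1-\eta)\,\frac{k-1}{k}\,\nu^2\left(\frac1{1+\nu}-\frac1k\right).$$
Since $e_+=o(\nu^3)$, this proves (11).

To bound $Ne$ from above, delete the three- and four-magnon blocks of $\rho$, at a cost $O(\nu^3)$. The blocks of $\rho^{T_1}$ on $|01\rangle,|12\rangle$ and on $|10\rangle,|21\rangle$ then have negative parts $O(\gamma^2/\nu)=O(\nu^3)$. The only other block that can be negative, on $|00\rangle,|11\rangle,|22\rangle$, is
$$\begin{pmatrix}1-O(\nu)&x&\xi\\x&p_{11}&0\\\xi&0&0\end{pmatrix},\qquad |x|\le\nu,\quad|\xi|\le C\nu^2 .$$
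Its Schur complement gives
$$Ne\le(\nu^2-p_{11})_++O(\nu^3)=o(\nu^2).$$

In the other direction, (11) gives $q\ge c\nu^2$. Then (10) yields $e_++Ne\ge c\nu^3$, and hence $Ne\ge c'\nu^3$.

**Case (c).** By (1) and (10), for small $\varepsilon$,
$$\mu\nu\ge e_+-\varepsilon q\ge-\tfrac12Ne-C\varepsilon^2\nu .$$
For $\mu_c<\mu\le\mu_c/2$, equation (5) and Sect. 4.5 give
$$Ne\ge2(|\mu|-C\varepsilon^2)\,\nu\ge c\varepsilon^3\Lambda .$$
The upper bound follows from $Ne\le C\nu$. This completes the proof of the theorem. ∎

## 5. Conclusion

The triple point found in the spin-1 dimer survives the thermodynamic limit as a tricritical point. It lies on the exact line $D_t=-4(1+3K)/(3+K)$, $B=4+D_t$. The nearest-neighbour negativity distinguishes all three regimes. The ratio $Ne/\nu^2$ tends to one at the ordinary continuous transition and to zero on the tricritical line, and $Ne$ is discontinuous just beyond it. In that last regime, entanglement first appears in a self-bound magnon liquid.

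The results concern zero temperature and $-3<K\le0$. The bounds on the jump sizes, and on the tricritical negativity, do not match in order. We have not estimated $\varepsilon_0$ or located the other end of the first-order line. The theorem is therefore compatible with pair condensation at stronger anisotropy [5] and with continuous pair unbinding at intermediate magnetization [7].
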